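\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\link}{\sqcup_{k=1}^r S^{p_k}}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\kernel}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the rational classification\\ of links of codimension $>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crowley, Ferry and Skopenkov computed the rank of the group of smooth links $\link\to S^m$ of codimension $>2$, and found all dimensions in which this group is finite. We give a shorter proof. The rank is a sum of explicit multiplicities, and the main difficulty is to decide which of them vanish. The original proof does this by Stirling estimates. We show instead that the multiplicities are monotone: they are dimensions of spaces of cyclic words, on which a suitable derivation acts as multiplication by a nonzero polynomial. No estimates are needed.
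\end{abstract}

\section{Introduction}

Fix positive integers $m$ and $p_1,\dots,p_r<m-2$, and put
\[ q_k:=m-p_k-2\ge1. \]
The smooth isotopy classes of smooth embeddings $\link\to S^m$ form a finitely generated abelian group $E^m(\link)$ under componentwise connected sum. Crowley, Ferry and Skopenkov \cite{CFS} found its rank (Theorem~\ref{thm-rank} below) and determined when it is finite (Corollary~\ref{cor-finite}).

We prove both results in full. The rank formula follows quickly from work of Haefliger. However, it involves alternating sums, and most of the original argument is devoted to finding their zeros. We replace that argument by one observation, Lemma~\ref{lem-mono}.

\subsection{Background}

Let $E^m_{\rm U}(\link)$ be the subgroup of links all of whose components are unknotted. Let $E^m_{\rm B}(\link)$ be the subgroup of \emph{Brunnian} links, those whose proper sublinks are all trivial. For $r=1$ it is the whole group. Like \cite{CFS}, we start from the following results of Haefliger and from his exact sequence, recalled in Section~\ref{ssec-hae}.

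\begin{theorem}[{\cite[Corollary~6.7]{HaeA}}]\label{thm-knots}
For $p<m-2$ the rank $c_{p,m}$ of $E^m(S^p)$ is $1$ if $4\mid p+1$ and $m<3p/2+2$, and is $0$ otherwise.
\end{theorem}

\begin{theorem}[{\cite[Sections~2.4 and~9.3]{HaeC}}]\label{thm-split}
We have
\[ E^m(\link)\cong E^m_{\rm U}(\link)\oplus\bigoplus_{k=1}^rE^m(S^{p_k})
\cong\bigoplus_{\emptyset\ne I\subset\{1,\dots,r\}}E^m_{\rm B}(\sqcup_{k\in I}S^{p_k}). \]
\end{theorem}

\subsection{Finiteness criteria}

Write $\N=\{1,2,\dots\}$.

\begin{theorem}[{\cite[Theorem~1.4]{CFS}}]\label{thm-many}
For $r\ge3$ the group $E^m_{\rm B}(\link)$ is infinite if and only if $q_1x_1+\dots+q_rx_r=m-3$ for some $x_1,\dots,x_r\in\N$.
\end{theorem}

For two components the solution has to lie in a set $F(q_1,q_2)\subset\N^2$. Its points $(x,y)$ with $x\le y$ are listed in Table~\ref{tab-F}. The others are given by the rule that $(x,y)\in F(q_1,q_2)$ if and only if $(y,x)\in F(q_2,q_1)$. This is the finiteness-checking set $FCS(m-p_1,m-p_2)$ of \cite[Table~1]{CFS}.

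\begin{table}[ht]
\caption{The points $(x,y)\in F(q_1,q_2)$ with $x\le y$}\label{tab-F}
\begin{center}
\begin{tabular}{|cc|c|c|c|}
\hline
$q_1$ & $q_2$ & $x=1$ & $x=2$ & $x\ge3$\\
\hline
even & even & $y=1$ & $y$ even & all except $(3,4)$\\
even & odd & $y=1,2$ & $y\equiv0,3 \pmod 4$ & all except $(3,4)$\\
odd & even & $y=1$ & $y$ odd & all\\
odd & odd & $y=1,2$ & $y\equiv1,2 \pmod 4$ & all\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}[{\cite[Theorem~1.5]{CFS}}]\label{thm-two}
The group $E^m_{\rm B}(S^{p_1}\sqcup S^{p_2})$ is infinite if and only if $q_1x+q_2y=m-3$ for some $(x,y)\in F(q_1,q_2)$.
\end{theorem}

Theorems~\ref{thm-knots}--\ref{thm-two} immediately give the general criterion.

\begin{corollary}[{\cite[Corollary~1.8]{CFS}}]\label{cor-finite}
The group $E^m(\link)$ is infinite if and only if one of the following holds for some indices $k_1<\dots<k_s$:
\begin{itemize}
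\item $s=1$, $4\mid p_{k_1}+1$ and $m<3p_{k_1}/2+2$;
\item $s=2$ and $q_{k_1}x+q_{k_2}y=m-3$ for some $(x,y)\in F(q_{k_1},q_{k_2})$;
\item $s\ge3$ and $q_{k_1}x_1+\dots+q_{k_s}x_s=m-3$ for some $x_1,\dots,x_s\in\N$.
\end{itemize}
\end{corollary}

\subsection{Formulae for the rank and the key observation}

Let $e_1,\dots,e_r$ be the standard basis of $\Z^r$ and let $\mu$ be the M\"obius function. For a nonzero $x\in\Z_{\ge0}^r$ put $|x|=\sum x_k$, $x!=\prod x_k!$, $g(x)=\sum q_kx_k$, and
\begin{align}
d(x)&=\frac{(-1)^{g(x)}}{|x|}\sum_{i\,\mid\,\gcd(x)}\mu(i)(-1)^{g(x/i)}\frac{|x/i|!}{(x/i)!},\label{eq-d}\\
M(x)&=d(x-e_1)+\dots+d(x-e_r)-d(x).\label{eq-M}
\end{align}
Here $d(0)=1$, and $d$ vanishes on vectors with a negative entry. The \emph{multiplicity} $M(x)$ is written $m(x_1,\dots,x_r)$ in \cite{CFS}.

\begin{theorem}[{\cite[Theorem~1.9]{CFS}}]\label{thm-rank}
For $r\ge2$ we have, with $\delta$ the Kronecker symbol,
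\begin{align}
\rank E^m_{\rm B}(\link)&=\sum_{x\in\N^r:\ g(x)=m-3}M(x),\label{eq-B}\\
\rank E^m(\link)&=\sum_{x\in\Z_{\ge0}^r:\ g(x)=m-3}M(x)+\sum_{k=1}^r\left(c_{p_k,m}-\delta_{2(m-3)/q_k,\ 5-(-1)^{q_k}}\right).\label{eq-E}
\end{align}
\end{theorem}

The finiteness criteria will be deduced from \eqref{eq-B} and the following inequalities. They hold for all parities of $q_1,\dots,q_r$.

\begin{lemma}[Monotonicity]\label{lem-mono}
Let $x\in\Z^r_{\ge0}$.
\begin{itemize}
\item[\rm(a)] If at least two entries of $x$ other than $x_k$ are nonzero, then $M(x+e_k)\ge M(x)$.
\item[\rm(b)] If $r=2$ and the entry of $x$ other than $x_k$ is at least $3$, then $M(x+3e_k)\ge M(x)$.
\end{itemize}
\end{lemma}

\subsection{Organization and relation to earlier work}

Sections~\ref{ssec-hae} and~\ref{ssec-rank} prove the rank formula. Here we follow the route of \cite{CFS}, and claim only a more compact presentation. We include the standard derivation of the super Witt formula \eqref{eq-d}, which \cite{CFS} quote from Petrogradsky. No result of \cite{CFS} is assumed.

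The new argument is in Sections~\ref{ssec-mono} and~\ref{ssec-fin}. In \cite[Section~2.3]{CFS} the vectors with an entry $1$ are handled directly. For the others, $M(x)$ is compared with its leading term using Stirling's formula, a bound on numbers of divisors and monotonicity of the error term, and separate arguments cover small entries when $r=2$. Lemma~\ref{lem-mono} replaces all these estimates. For $r\ge3$ it leaves only the value $M(1,1,0,\dots,0)=1$ to be checked. This answers the request in \cite[Section~3.3]{CFS} for a shorter, Lie-algebraic proof of Theorem~\ref{thm-many}. For $r=2$ it leaves the rows $x=1,2$ and eight further values.

Two of our tools are known. The description of the kernel of the bracket map by cyclic words (Claim~\ref{cla-cyclic}) goes back to Drinfeld \cite{Dr} and Kontsevich \cite{Ko}. Encoding the gaps in a cyclic word by commuting variables is customary in the theory of multiple zeta values; see Goncharov \cite{Go}. The rational groups of links were described by unitrivalent trees by Songhafouo Tsopm\'en\'e and Turchin \cite{ST}, and by another method by Fresse, Turchin and Willwacher \cite{FTW}. We have not found Lemma~\ref{lem-mono}, or a second proof of the finiteness criteria, in the literature. We do not revisit the applications to framed links given in \cite{CFS}.

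\section{Proofs}

\subsection{The Haefliger sequence}\label{ssec-hae}

Let $X=\vee_{k=1}^rS^{q_k+1}$, and let $\iota_k$ be the inclusion of the $k$-th sphere. Using the retractions of $X$ onto its spheres, define for $i=0,1$
\[
\Lambda_i=\bigoplus_{k=1}^r\kernel\bigl(\pi_{p_k+i}X\to\pi_{p_k+i}S^{q_k+1}\bigr),\qquad
\Pi_i=\kernel\Bigl(\pi_{m-2+i}X\to\bigoplus_{k=1}^r\pi_{m-2+i}S^{q_k+1}\Bigr).
\]
Let $w\colon\Lambda_i\to\Pi_i$ send $(u_1,\dots,u_r)$ to the sum of Whitehead products $\sum_k[u_k,\iota_k]$.

\begin{theorem}[{\cite[Theorem~1.3]{HaeC}}]\label{thm-hae}
There is an exact sequence
\[ \Lambda_1\xrightarrow{\,w\,}\Pi_1\longrightarrow E^m_{\rm U}(\link)\longrightarrow\Lambda_0\xrightarrow{\,w\,}\Pi_0. \]
\end{theorem}

Let $T$ be the free associative $\Q$-algebra on letters $P_1,\dots,P_r$ of degrees $q_1,\dots,q_r$, with the bracket $[u,v]=uv-(-1)^{\deg u\deg v}vu$. Let $L\subset T$ be the Lie superalgebra generated by the letters. Write $T_x$ and $L_x$ for the parts in which each $P_k$ occurs exactly $x_k$ times. They have degree $g(x)$.

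We use two textbook facts \cite[Sections~21 and~24]{FHT}.
\begin{itemize}
\item (Poincar\'e--Birkhoff--Witt.) As a multigraded space, $T$ is isomorphic to the tensor product of the symmetric algebra on the even part of $L$ and the exterior algebra on the odd part.
\item (Rational Hilton--Milnor.) The space $\pi_{n+1}X\otimes\Q$ is the degree $n$ part of $L$. The class $\iota_k$ corresponds to $P_k$, and the Whitehead product is the bracket up to a sign depending only on degrees.
\end{itemize}

\subsection{Computation of ranks}\label{ssec-rank}

For $x\in\Z_{\ge0}^r$ with $|x|\ge2$ define
\[ w_x\colon\bigoplus_{k:\ x_k>0}L_{x-e_k}\to L_x,\qquad (u_k)\mapsto\sum_k[u_k,P_k]. \]

\begin{lemma}\label{lem-dim}
\textup{(a)} For $x\ne0$ we have $\dim L_x=d(x)$.

\textup{(b)} For $|x|\ge2$ the map $w_x$ is onto, and $\dim\kernel w_x=M(x)$. In particular $M(x)\ge0$.
\end{lemma}

\begin{proof}
(a) Write the Poincar\'e--Birkhoff--Witt theorem as an identity of generating series in $z_1,\dots,z_r$, and substitute $(-1)^{q_k}z_k$ for $z_k$. This gives
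\[ \prod_{x\ne0}(1-z^x)^{-(-1)^{g(x)}\dim L_x}=\Bigl(1-\sum_k(-1)^{q_k}z_k\Bigr)^{-1}. \]
Take logarithms, compare the coefficients of $z^x$ and multiply by $|x|$:
\[ \sum_{i\,\mid\,\gcd(x)}|x/i|\,(-1)^{g(x/i)}\dim L_{x/i}=(-1)^{g(x)}\frac{|x|!}{x!}. \]
M\"obius inversion gives \eqref{eq-d}.

(b) The Jacobi identity $[u,[v,v']]=[[u,v],v']\pm[[u,v'],v]$ shortens the second argument of a bracket. By induction, every bracket of Lie monomials is a sum of brackets $[u_k,P_k]$. So $w_x$ is onto, and (a) gives the dimension of its kernel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
Call $x$ \emph{mixed} if it has at least two nonzero entries. The retraction of $X$ onto its $k$-th sphere kills all letters except $P_k$. Hence $\Pi_i\otimes\Q$ is the sum of the $L_x$ over the mixed $x$ with $g(x)=m-3+i$. Since $p_k-1+q_k=m-3$, the $k$-th summand of $\Lambda_i\otimes\Q$ is the sum of the $L_{x-e_k}$ over those of the same $x$ that have $x_k>0$. So, up to a sign on each summand, $w\otimes\Q$ is the direct sum of the corresponding maps $w_x$.

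By Lemma~\ref{lem-dim}(b) both maps $w$ in Theorem~\ref{thm-hae} are rationally onto. Together with Theorems~\ref{thm-knots} and~\ref{thm-split} this gives
\begin{equation}\label{eq-mixed}
\rank E^m(\link)=\sum_{x\text{ mixed}:\ g(x)=m-3}M(x)+\sum_{k=1}^rc_{p_k,m}.
\end{equation}
This formula also applies to every sublink, and deleting zero entries of $x$ does not change $M(x)$. Group the terms by the support of $x$ and compare with the second decomposition in Theorem~\ref{thm-split}. Then \eqref{eq-B} follows by induction on $r$.

It remains to account for the vectors $te_k$ with $t\ge1$. The Lie superalgebra generated by $P_k$ has basis $P_k$ if $q_k$ is even, and $P_k,[P_k,P_k]$ if $q_k$ is odd. So $M(te_k)=d((t-1)e_k)-d(te_k)$ equals $1$ for $t=2$ in the even case and for $t=3$ in the odd case, and equals $0$ otherwise. That is, $M(te_k)=\delta_{2t,\,5-(-1)^{q_k}}$. This turns \eqref{eq-mixed} into \eqref{eq-E}.
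\end{proof}

\subsection{Monotonicity}\label{ssec-mono}

Let $\overline T$ be the space of \emph{cyclic words}, the quotient of $T$ by the span of all brackets $[u,v]$ with $u,v\in T$. Let $\tr\colon T\to\overline T$ be the projection. Let $C\subset\overline T$ be the span of the elements $\tr(uv)$ with $u,v\in L$. Both spaces are multigraded, with parts $\overline T_x$ and $C_x$. Recall that for a finite group acting on a rational vector space, averaging identifies the coinvariants with the invariants.

\begin{claim}\label{cla-cyclic}
For $|x|\ge2$ we have $\dim C_x=M(x)$.
\end{claim}

\begin{proof}
Put $n=|x|$. Define the rotation $\rho$ of $T_x$ by $\rho(uP)=(-1)^{\deg u\deg P}Pu$, where $P$ is a letter. Then $\rho^n=1$ and $\overline T_x=T_x/(1-\rho)T_x$. So $N=1+\rho+\dots+\rho^{n-1}$ induces an isomorphism $\overline T_x\to\kernel(1-\rho)$.

The map $(u_k)\mapsto\sum u_kP_k$ identifies the domain of $w_x$ with a subspace $W\subset T_x$, and identifies $w_x$ with $1-\rho$. By Lemma~\ref{lem-dim}(b) it suffices to show that $N(C_x)=W\cap\kernel(1-\rho)$. If $z$ belongs to the right-hand side, then $\tr z\in C_x$ and $z=Nz/n$, so $z\in N(C_x)$.

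Conversely, let $u,v$ be Lie monomials with $uv\in T_x$. We must show that $N(uv)\in W$. We may regard the $n$ occurrences of letters in $u$ and $v$ as distinct letters of the same degrees, and identify them again at the end. Fix one of them, $P$. The identity $\tr([u',u'']v)=\tr(u'[u'',v])$ moves brackets, one at a time, out of the factor containing $P$. It leads to $\tr(uv)=\tr(u_PP)$ with $u_P\in L$. Thus $N(uv)=N(u_PP)$, and the terms of this sum that end in $P$ add up to $u_PP$. Therefore $N(uv)=\sum_Pu_PP\in W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-mono}]
Put $b=P_k$, and let $a$ be another letter occurring in multidegree $x$. Put $j=1$ in case (a) and $j=3$ in case (b). Let $\partial$ be the graded derivation of $T$ such that
\[ \partial a=(\ad b)^ja,\qquad \partial P=0\ \text{ for all letters }P\ne a. \]
It preserves $L$ and the span of all brackets. So it acts on $\overline T$ and maps $C_x$ to $C_{x+je_k}$. By Claim~\ref{cla-cyclic} it is enough to prove that $\partial$ is injective on $\overline T_x$.

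We first remove the signs. If $\deg b$ is even, put $h=1$ and $D=\partial$. If $\deg b$ is odd, put $h=2$ and $D=-\partial^2$; in this case $\partial$ is odd, so $\partial^2$ is a derivation, and $(\ad b)^2=\ad(b^2)$. In both cases $c=b^h$ has even degree, and $D$ is the even derivation with
\begin{equation}\label{eq-D}
Da=(\ad c)^ja=\sum_{i=0}^j(-1)^i\binom ji c^{\,j-i}ac^{\,i},\qquad DP=0\ \text{ for }P\ne a.
\end{equation}
It is enough to prove that $D$ is injective on $\overline T_x$.

Put $l=|x|-x_k$. Let $U$ be the span of the words
\[ s_1b^{\alpha_1}s_2b^{\alpha_2}\cdots s_lb^{\alpha_l}, \]
where $s=(s_1,\dots,s_l)$ is any arrangement of the letters other than $b$, with the multiplicities given by $x$, and the $\alpha_\nu\ge0$ are arbitrary. For each $s$, identify this word with the monomial $t_1^{\alpha_1}\cdots t_l^{\alpha_l}$. Then $U$ is a direct sum of copies of $\Q[t_1,\dots,t_l]$, one for each $s$.

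The group $\Z/l$ acts on $U$ by rotating the blocks $s_\nu b^{\alpha_\nu}$, with the usual signs. Every word of multidegree $x$ can be rotated into $U$, and two such rotations differ by a rotation of blocks. So $\tr U$ contains $\overline T_x$ and is the space of coinvariants of this action. Hence $\tr\colon U^{\Z/l}\to\tr U$ is an isomorphism.

Let $\Delta\colon U\to U$ act on the summand indexed by $s$ as multiplication by
\[ f_s=\sum_{\nu:\ s_\nu=a}\bigl(t_{\nu-1}^h-t_\nu^h\bigr)^j,\qquad\text{where } t_0:=t_l. \]
Inserting $c$ before or after $s_\nu$ multiplies the monomial by $t_{\nu-1}^h$ or $t_\nu^h$, respectively. As $c$ is even, these insertions change no signs. So $\Delta$ commutes with $\Z/l$, and \eqref{eq-D} gives $\tr\circ\Delta=D\circ\tr$. Thus $D$ on $\tr U$ is identified with $\Delta$ on $U^{\Z/l}$. Since polynomial rings have no zero divisors, it remains to check that each $f_s$ is nonzero.

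The differences $y_\nu=t_{\nu-1}^h-t_\nu^h$ can take any real values with sum zero. In case (a), $s$ contains both $a$ and some other letter. So $f_s$ is the sum of a nonempty proper subset of the $y_\nu$, and it is nonzero. In case (b) we have $l\ge3$ and $f_s=y_1^3+\dots+y_l^3$, which equals $6$ at $(2,-1,-1,0,\dots,0)$.
\end{proof}

\subsection{Finiteness criteria}\label{ssec-fin}

All terms of \eqref{eq-B} are nonnegative. So Theorems~\ref{thm-many} and~\ref{thm-two}, and with them Corollary~\ref{cor-finite}, follow from the next two lemmas.

\begin{lemma}\label{lem-many}
If $r\ge3$, then $M(x)>0$ for all $x\in\N^r$.
\end{lemma}

\begin{proof}
We have $M(e_1+e_2)=1+1-1=1$. Add $e_3,\dots,e_r$, and then raise the entries one unit at a time until $x$ is reached. By Lemma~\ref{lem-mono}(a), no step decreases $M$.
\end{proof}

\begin{lemma}\label{lem-two}
For $(x,y)\in\N^2$ we have $M(x,y)>0$ if and only if $(x,y)\in F(q_1,q_2)$.
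\end{lemma}

\begin{proof}
We treat all parities together, so by symmetry we may assume that $x\le y$.

\emph{Case $x=1$.} Since $d(1,y)=1$ for all $y\ge0$, we have $M(1,y)=d(0,y)$. This is nonzero exactly when $y=1$, or $y=2$ and $q_2$ is odd.

\emph{Case $x=2$.} Put $\varepsilon_n=(-1)^{q_1+nq_2}$. Formula \eqref{eq-d} gives $d(2,2n)=n+(1-\varepsilon_n)/2$ and $d(2,2n+1)=n+1$. Since $M(2,y)=1+d(2,y-1)-d(2,y)$, we get
\[ M(2,2n)=(1+\varepsilon_n)/2,\qquad M(2,2n+1)=(1-\varepsilon_n)/2. \]
This is the column $x=2$ of Table~\ref{tab-F}.

\emph{Case $x\ge3$.} Formula \eqref{eq-d} gives the following values of $M(x,y)=d(x-1,y)+d(x,y-1)-d(x,y)$:
\begin{align*}
M(3,3)&=2+2-3=1, & M(4,4)&=5+5-8=2,\\
M(3,4)&=d(2,4)+3-5, & M(4,5)&=7+8-14=1,\\
M(3,5)&=3+5-7=1, & M(4,6)&=9+14-(21\pm1)\ge1,\\
M(3,7)&=4+9-12=1, & M(5,5)&=14+14-25=3.
\end{align*}
Here $d(2,4)$ is $2$ for even $q_1$ and $3$ for odd $q_1$. So $M(3,4)$ vanishes exactly when $q_1$ is even.

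For any other pair with $3\le x\le y$ we have $y\ge6$. The pair $(x,y-3)$ then has both entries at least $3$, and it is neither $(3,4)$ nor $(4,3)$. By Lemma~\ref{lem-mono}(b) and induction on $x+y$, we conclude that $M(x,y)\ge M(x,y-3)>0$.
\end{proof}

\section{A consequence}

The proof of Lemma~\ref{lem-many} gives more than positivity. Starting from $\tr(P_1P_2)$, the derivations $\partial$ produce an explicit nonzero element of $C_x$ for each $x\in\N^r$, $r\ge3$. It also shows that
\[ M(x)\ge M(1,\dots,1)=r\,(r-2)!-(r-1)!=(r-2)!. \]

\begin{corollary}
For $r\ge3$ the rank of $E^m_{\rm B}(\link)$ is at least $(r-2)!$ times the number of solutions $x\in\N^r$ of $g(x)=m-3$.
\end{corollary}

\end{document}
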